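# The Stein–Iosevich–Sawyer Conjecture for Semialgebraic Functions and for Semialgebraic Dilations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statements of results

In this paper we prove the estimates predicted by the Stein–Iosevich–Sawyer conjecture for hypersurfaces of finite type, in every dimension and for every decay rate, provided that either the function being averaged or the choice of dilation is semialgebraic. The other one may be arbitrary. We do not prove the conjecture in full, since our constants depend on the degrees of the polynomials involved. They do not depend on the coefficients.

Let $d\ge 2$, let $\gamma$ be a smooth function on $\mathbf R^{d-1}$, and let $\psi\ge0$ be smooth and compactly supported in the unit ball. We assume $\gamma$ is of *finite type*: at each point of $\operatorname{supp}\psi$, some derivative of $\gamma$ of order at least two is nonzero. Let $\Gamma(u)=(u,\gamma(u))$, let $\sigma$ be the image of $\psi(u)\,du$ under $\Gamma$, and define

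$$A_tf(x)=\int f(x+tv)\,d\sigma(v),\qquad Mf(x)=\sup_{t>0}|A_tf(x)|.$$

Suppose that

$$|\hat\sigma(\xi)|\le C(1+|\xi|)^{-\rho}. \tag{1.1}$$

The conjecture, due to Stein for $\rho=\frac12$ and to Iosevich and Sawyer [IS] for $0<\rho<\frac12$, says that $M$ is then bounded on $L^p$ for $p>1/\rho$. Oh [O] proved the case $\rho=\frac12$. So we assume throughout that (1.1) holds with $0<\rho<\frac12$, and we write $h=1/\rho$.

**Definition 1.1.** A subset of $\mathbf R^m$, $m\le D$, is *semialgebraic of complexity at most $D$* if it is a Boolean combination of at most $D$ sets $\{P>0\}$, where each $P$ is a real polynomial of degree at most $D$. The complexity of a function is that of its graph.

In our first theorem $f$ is arbitrary.

**Theorem 1.1.** Let $p>1/\rho$. For $j\in\mathbf Z$ let $t_j:\mathbf R^d\to[2^j,2^{j+1}]$, and assume one of the following.

**a)** Each $t_j$ is semialgebraic of complexity at most $D$.

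**b)** The functions $2^{-j}t_j(2^jx)$ are smooth, and their derivatives of each order are bounded uniformly in $x$ and $j$.

Then for all $f\in L^p(\mathbf R^d)$,

$$\Big\|\sup_j|A_{t_j(x)}f(x)|\Big\|_{L^p(dx)}\le C\|f\|_p .$$

Here $C$ depends only on $\gamma$, $\psi$, $p$, and on $D$ or the derivative bounds. In particular, the operators $f\mapsto A_{t(x)}f(x)$ are bounded on $L^p$ uniformly over all semialgebraic $t:\mathbf R^d\to(0,\infty)$ of a given complexity.

In our second theorem the supremum is over all dilations.

**Theorem 1.2.** Let $p>1/\rho$. There is a $C=C(\gamma,\psi,p,D)$ such that $\|Mf\|_p\le C\|f\|_p$ for every semialgebraic $f$ of complexity at most $D$.

The exponent $1/\rho$ cannot be lowered in either theorem (Example 1 of section 5). The full conjecture is equivalent to Theorem 1.1a) with a constant independent of $D$. The usual necessary conditions for maximal averages come from testing on balls, slabs and neighborhoods of varieties, or from explicit algebraic choices of $t(x)$. By our theorems, no such family of bounded degree can disprove the conjecture.

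The subject began with the spherical and circular maximal theorems of Stein [St] and Bourgain [Bo]. Decay rates above $\frac12$ were treated by Rubio de Francia [R]. For $\rho<\frac12$ the conjecture is known in the following cases, among others:

- when a principal curvature is nonvanishing [So];
- when $d=2$ [I];
- when $d=3$, under a transversality condition [IKM];
- under nondegeneracy conditions on the Newton polyhedron [G];
- for a class of hypersurfaces in $\mathbf R^4$ with vanishing Gaussian curvature [IT].

The closest earlier work for general hypersurfaces is [O], which gives boundedness for sufficiently large $p$. For a single semialgebraic $t(x)$ with values in $[1,2]$, a direct change of variables gives the range $p>1+1/\rho$. Our work goes into removing the extra $1$.

We now outline the argument. Suppose $A_{t(x)}1_E(x)\ge\alpha$ on a set $F$. We want to show that, roughly, $|F|\le\alpha^{-h}|E|$.

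In section 2 we show that for a given normal direction, only a set of points $v$ of measure about $\alpha$ lies on hyperplanes near which the measure is highly concentrated.

In section 3 we take $E$ semialgebraic, so that each $y\in E$ has a natural normal direction. The exceptional pairs $(y,v)$ are handled by the change of variables $y=x+t(x)v$, and their small measure supplies the missing factor of $\alpha$. The other pairs are handled by an $L^2$ estimate, proved by counting how often a line crosses a boundary layer of $E$.

In section 4 we trap a part of an arbitrary set $E$ in a sequence of semialgebraic sets whose volumes would shrink too quickly if the estimate failed. Section 5 completes the proofs using polynomial approximation and a local smoothing theorem of [O].

Three of the ideas used have antecedents. The observation that projections of semialgebraic measures have boundedly many peaks is the basis of the stationary set method of [BGZZ]. Semialgebraic selections and Jacobian estimates were used for the Kakeya problem by Katz and Rogers [KR]. The nested sets of section 4 come from Christ's method of refinements [C]; see also [TW].

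## 2. Volumes of semialgebraic sets and concentration near hyperplanes

We use the following standard facts, for which we refer to [BCR]. All bounds in them depend only on the complexity of the data.

- Sets defined from semialgebraic sets by a fixed first order formula have bounded complexity.
- A semialgebraic set has boundedly many connected components.
- The projection of a semialgebraic set onto its image has a section of bounded complexity.
- A semialgebraic function on $\mathbf R^m$ is smooth off a closed null set. If $m=1$, it is monotone on each of boundedly many intervals partitioning the line.

The volume of a fiber need not be a semialgebraic function of the parameters. The next lemma is a substitute.

**Lemma 2.1.** Let $Z\subset\mathbf R^m\times[-D,D]^k$ have complexity at most $D$, with fibers $Z_z$ for $z\in\mathbf R^m$. For each $a>0$ there is a semialgebraic $W\subset\mathbf R^m$ such that

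$$\{z:|Z_z|\ge a\}\subset W\subset\{z:|Z_z|\ge c\,a\log^{-k}(2+1/a)\}.$$

Both $c>0$ and the complexity of $W$ depend only on $D$.

**Proof.** We rescale so that the fibers lie in $[0,1]^k$. By induction on $k$ we construct a semialgebraic $m_Z:\mathbf R^m\to[0,1]$ of bounded complexity such that

$$m_Z(z)\le|Z_z|\le C\,m_Z(z)\log^k\big(e/m_Z(z)\big), \tag{2.1}$$

where the right side means $0$ if $m_Z(z)=0$. For $k=0$ we take the indicator function of $Z$.

For $k\ge1$, let $Z'$ be the set of $(z,s,u')$, with $0<s\le1$, such that $\{u_k:(u',u_k)\in Z_z\}$ contains an interval of length $s$. Define

$$m_Z(z)=\sup_{0<s\le1}s\,m_{Z'}(z,s).$$

The left inequality in (2.1) follows from Fubini's theorem. Since each line meets $Z_z$ in boundedly many intervals, we also have

$$|Z_z|\le C\sum_{s\text{ dyadic}}s\,|Z'_{z,s}| .$$

Write $b=m_Z(z)$. If $b=0$, every term vanishes. Otherwise the terms with $s\le b$ sum to $O(b)$. There are $O(\log(e/b))$ other terms. For each of them $m_{Z'}(z,s)\le b/s$, so by induction the term is $O(b\log^{k-1}(e/b))$. This gives (2.1).

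We now take $W=\{m_Z\ge c\,a\log^{-k}(2+1/a)\}$ with $c$ small. $\square$

**Definition 2.1.** A measure $\mu$ on $\mathbf R^d$ is *$(D,\delta)$-admissible* if the following hold.

**a)** $d\mu(v)=\delta^{-d}|\Omega_v|\,dv$, where $\Omega\subset\mathbf R^d\times[-D,D]^k$ has complexity at most $D$.

**b)** $\mu\le\nu$ for a positive measure $\nu$ supported in $\{|v|\le D\}$ with $|\hat\nu(\xi)|\le D(1+|\xi|)^{-\rho}$.

Through section 4, $\mu$ is such a measure and $\delta$ is small in terms of the fixed parameters. We let $L=\log(1/\delta)$. We write $X\lesssim Y$ for $X\le CY$ and $X\lessapprox Y$ for $X\le CL^CY$, where $C$ depends only on $d$, $\rho$ and $D$. Note that $\mu$ has mass $\lesssim 1$ and density $\lesssim\delta^{-d}$.

The $\mu$-measure of a semialgebraic set is $\delta^{-d}$ times the volume of another semialgebraic set. Hence Lemma 2.1 applies to $\mu$-measures. It loses only a power of $L$ as long as the threshold is at least a fixed power of $\delta$.

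**Definition 2.2.** Let $\mathcal S$ be the set of powers of $2$ in $[\delta^{4dh},4D]$. For a unit vector $\xi$ and $v\in\mathbf R^d$, define

$$\Theta(\xi,v)=\max_{s\in\mathcal S}\ s^{-1}\mu\{v':|\xi\cdot(v'-v)|\le s\}.$$

**Lemma 2.2.** The following hold uniformly over unit vectors $\xi$.

**a)** For all $z\in\mathbf R$ and $s>0$ one has $\mu\{v:|\xi\cdot v-z|\le s\}\lesssim s^\rho$.

**b)** For $0<\alpha\le1$ one has

$$\mu\{v:\Theta(\xi,v)>\alpha^{1-h}\}\lessapprox\alpha, \tag{2.2}$$

$$\int_{\Theta(\xi,v)\le\alpha^{1-h}}\Theta(\xi,v)\,d\mu(v)\lessapprox\alpha^{2-h}. \tag{2.3}$$

**Proof.** Let $\chi\ge0$ be a Schwartz function on $\mathbf R$ with $\chi\ge1$ on $[-1,1]$ and $\hat\chi$ compactly supported. The measure in a) is at most

$$\int\chi\Big(\frac{\xi\cdot v-z}{s}\Big)d\nu(v)\lesssim s\int_{|\tau|\lesssim1/s}|\hat\nu(\tau\xi)|\,d\tau\lesssim s^\rho .$$

We move to b). Fix $b\ge1$ and $s\in\mathcal S$, and let $m(z)$ be the measure in a). By Lemma 2.1, the set $\{z:m(z)\ge bs\}$ is contained in a union of boundedly many intervals on which $m(z)\gtrapprox bs$.

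Let $I$ be one of these intervals, of length $\ell\ge0$. It contains $\gtrsim(\ell+s)/s$ points that are more than $2s$ apart. The corresponding slabs are disjoint, so by a),

$$b(\ell+s)\lessapprox(\ell+s)^\rho .$$

Therefore

$$\mu\{v:\xi\cdot v\in I\}\lesssim(\ell+s)^\rho\lessapprox b^{-\rho/(1-\rho)}=b^{-1/(h-1)}.$$

Summing over $I$ and the $O(L)$ values of $s$ gives

$$\mu\{v:\Theta(\xi,v)\ge b\}\lessapprox b^{-1/(h-1)}. \tag{2.4}$$

Taking $b=\alpha^{1-h}$ gives (2.2). Since $h>2$, integrating (2.4) over $1\le b\le\alpha^{1-h}$ gives (2.3). $\square$

## 3. The estimate for semialgebraic sets

Let $t:\mathbf R^d\to[1,2]$ be semialgebraic of complexity at most $D$, and define

$$Tf(x)=\int f(x+t(x)v)\,d\mu(v).$$

**Theorem 3.1.** Let $E\subset\mathbf R^d$ have complexity at most $D$ and finite measure. For all $\alpha\ge\delta^{3d}$,

$$|\{x:T1_E(x)\ge\alpha\}|\lessapprox\alpha^{-h}|E| . \tag{3.1}$$

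**Proof.** Since $T1_E\lesssim1$, we may assume $\alpha\le1$. Since $\mu$ is absolutely continuous, we may replace $E$ by its interior.

Let $r(y)$ be the distance from $y$ to the complement of $E$. This is a Lipschitz function of bounded complexity, and $|\nabla r|=1$ almost everywhere on $E$. Let $n(y)=\nabla r(y)$ where this exists and has length one. Elsewhere let $n(y)$ be a fixed unit vector.

On any line, $r$ has boundedly many intervals of monotonicity. Hence for each $w\in\mathbf R^d$, almost every $y$, and all $s>0$,

$$\int_{\{\tau\in\mathbf R:\ 0<r(y+\tau w)\le s\}}|n(y+\tau w)\cdot w|\,d\tau\lesssim s . \tag{3.2}$$

Let $s_0$ be the least element of $\mathcal S$. Applying (3.2) to the coordinate vectors shows that $\{0<r<s_0\}$ meets any ball of radius $2D$ in measure $\lesssim s_0$. Thus

$$T1_{\{0<r<s_0\}}\lesssim\delta^{-d}s_0,$$

and for small $\delta$ this part contributes at most $\alpha/2$ to $T1_E$.

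Let $\eta$ be the largest power of $2$ not exceeding $\alpha^h$, so that $\eta\ge s_0$. Let $a=c\alpha/L$ with $c$ small. Then the set in (3.1) is covered by the $O(L)$ sets

$$F_*=\{T1_{\{r\ge\eta\}}\ge a\},\qquad F_s=\{T1_{\{s\le r<2s\}}\ge a\}\quad(s\in\mathcal S,\ s<\eta).$$

We show that each has measure $\lessapprox\alpha^{-h}|E|$.

**Case 1. The set $F_*$.**

Let $\chi\ge0$ be a Schwartz function on $\mathbf R^d$ with $\chi\ge1$ on the unit ball and $\hat\chi$ compactly supported. Let $g=1_E*\eta^{-d}\chi(\cdot/\eta)$. Then $g\gtrsim1$ where $r\ge\eta$, we have $\|g\|_2^2\lesssim|E|$, and $\hat g$ is supported in $|\xi|\lesssim1/\eta$. For $x\in F_*$,

$$a\lesssim\sup_{1\le\tau\le2}\int g(x+\tau v)\,d\nu(v). \tag{3.3}$$

Because $\nu$ is compactly supported, $\hat\nu$ is its own convolution with a Schwartz function. So $\nabla\hat\nu$ has the same decay as $\hat\nu$.

We apply the inequality

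$$\sup_{[1,2]}|H|^2\lesssim\int_1^2\big(|H|^2+|H||H'|\big)$$

and Plancherel's theorem to each dyadic frequency piece of $g$, taking the frequencies $|\xi|\le1$ as one piece. The piece with $|\xi|\sim2^k$ contributes $\lesssim2^{k(1/2-\rho)}\|g\|_2$ to the $L^2$ norm of the right side of (3.3). Summing over $1\le2^k\lesssim1/\eta$, we obtain

$$a^2|F_*|\lesssim\eta^{2\rho-1}|E|\lesssim\alpha^{2-h}|E| ,$$

which is the desired bound.

**Case 2. The sets $F_s$.**

It suffices to bound $|F|$, where $F$ is any bounded measurable subset of $F_s$ consisting of points near which $t$ is smooth.

For fixed $v$ and $b$, the map $x\mapsto x+(t(x)+b)v$ has Jacobian $1+\nabla t(x)\cdot v$. Let $\eta_1=c_1a^h$ with $c_1$ small, and define

$$I=\{(x,v):x\in F,\ \ s\le r(x+t(x)v)<2s,\ \ |1+\nabla t(x)\cdot v|\ge\eta_1\}.$$

If $|\nabla t(x)|\le1/(2D)$, the last condition holds on all of $\operatorname{supp}\mu$. Otherwise it fails only on a slab of width $\lesssim\eta_1$. By Lemma 2.2a), if $c_1$ is small enough then

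$$\mu\{v:(x,v)\in I\}\ge a/2\qquad\text{for all }x\in F. \tag{3.4}$$

We divide the pairs $(y,v)$ with $0<r(y)\le3s$ into two sets. Let $G$ consist of those with $\Theta(n(y),v)\le\alpha^{1-h}$, and let $B$ consist of the rest. Define

$$U(x,\tau)=\int1_G(x+\tau v,v)\,d\mu(v).$$

Fix $0\le b\le s/(2D)$. If $(x,v)\in I$ with $v\in\operatorname{supp}\mu$, then $y=x+(t(x)+b)v$ satisfies $s/2\le r(y)\le3s$. So $(y,v)$ lies in $G$ or in $B$.

For given $y$ and $v$, the solutions $x$ of $y=x+(t(x)+b)v$ form a set of bounded complexity. Those with $(x,v)\in I$ are isolated points of this set, so there are boundedly many of them. Changing variables and using (2.2), we get

$$\iint_I1_B\big(x+(t(x)+b)v,v\big)\,dx\,d\mu(v)\lesssim\eta_1^{-1}\iint_Bdy\,d\mu(v)\lessapprox\alpha^{1-h}|E| . \tag{3.5}$$

If for some $b$ the left side of (3.5) is at least $a|F|/4$, then $|F|\lessapprox\alpha^{-h}|E|$ and we are finished. Otherwise (3.4) gives

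$$\int_FU(x,t(x)+b)\,dx\ge a|F|/4$$

for every $b$. Applying the Cauchy–Schwarz inequality and integrating in $b$, we obtain

$$s\,a^2|F|\lesssim\int_1^3\int_{\mathbf R^d}U(x,\tau)^2\,dx\,d\tau . \tag{3.6}$$

It remains to bound the right side of (3.6). We expand the square and substitute $y=x+\tau v$. With $w=v'-v$, it becomes

$$\iint\int_{\mathbf R^d}\int_1^31_G(y,v)\,1_G(y+\tau w,v')\,d\tau\,dy\,d\mu(v)\,d\mu(v'). \tag{3.7}$$

The involution $(y,v,v',\tau)\mapsto(y+\tau w,v',v,\tau)$ preserves both the measure and the integrand. So (3.7) is at most twice the integral over the region where

$$|n(y+\tau w)\cdot w|\ge|n(y)\cdot w| .$$

By (3.2), for fixed $v,v'$ and almost every $y$, the $\tau$ in this region for which the integrand is nonzero have measure $\lesssim\min(1,s/|n(y)\cdot w|)$. Moreover, for any unit vector $\xi$ and $v\in\operatorname{supp}\mu$,

$$\int\min\Big(1,\frac{s}{|\xi\cdot(v'-v)|}\Big)d\mu(v')\lesssim\sum_{s'\in\mathcal S,\ s'\ge s}\frac s{s'}\,\mu\{v':|\xi\cdot(v'-v)|\le s'\}\lessapprox s\,\Theta(\xi,v).$$

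Hence by (2.3), the expression (3.7) is

$$\lessapprox s\iint_G\Theta(n(y),v)\,d\mu(v)\,dy\lessapprox s\,\alpha^{2-h}|E| .$$

When this is inserted into (3.6) the factors of $s$ cancel, leaving $|F|\lessapprox\alpha^{-h}|E|$. $\square$

## 4. Passing from semialgebraic sets to arbitrary sets

We keep the operator $T$ of section 3.

**Theorem 4.1.** For every $p>h$ and $\epsilon>0$ one has $\|Tf\|_p\le C\delta^{-\epsilon}\|f\|_p$ for all $f\in L^p$, where $C=C(d,\rho,D,p,\epsilon)$.

**Proof.** The value $Tf(x)$ depends only on the values of $f$ within distance $2D$ of $x$. So we may restrict $x$ to a unit cube $Q_0$, and take $f$ supported in a concentric ball $B_0$ of radius $O(1)$.

The operator $T$ is bounded on $L^\infty$. By the Marcinkiewicz theorem for restricted weak type, it suffices to show that for measurable $E\subset B_0$ and $F\subset Q_0$, the quantity $\Pi=\int_FT1_E$ satisfies

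$$\Pi^h\le C\delta^{-\epsilon}|E||F|^{h-1}.$$

Assume $\Pi>0$, and let $\alpha=\Pi/|F|$ and $\beta=\Pi/|E|$. Our goal is then

$$\alpha^{h-1}\beta\le C\delta^{-\epsilon}. \tag{4.1}$$

The kernel of $T$ is

$$K(x,y)=t(x)^{-d}\,\delta^{-d}\,|\Omega_{(y-x)/t(x)}|\lesssim\delta^{-d}. \tag{4.2}$$

In particular $\alpha\lesssim1$ and $\beta\lesssim\delta^{-d}$. We may assume $\alpha^{h-1}\beta\ge1$, and then $\alpha\gtrsim\delta^d$ and $\beta\gtrsim1$. Fix a large integer $J$. For the rest of the proof, all constants and complexities may depend on $J$.

Let $E_0=E$ and $F_0=F$. For $0\le j<J$ define

$$F_{j+1}=\{x\in F_j:T1_{E_j}(x)\ge\tfrac12\,4^{-j}\alpha\},\qquad E_{j+1}=\{y\in E_j:T^*1_{F_{j+1}}(y)\ge4^{-j-1}\beta\}.$$

These two steps reduce $\int_{F_j}T1_{E_j}$ by at most $\frac12 4^{-j}\Pi$ and $4^{-j-1}\Pi$ respectively. So by induction,

$$\int_{F_j}T1_{E_j}\ge4^{-j}\Pi .$$

By (4.2) this implies $\alpha|F|\lesssim\delta^{-d}|E_j||F|$, and therefore

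$$|E_j|\gtrsim\delta^{2d}\qquad(0\le j\le J). \tag{4.3}$$

We next enclose these sets in sets $E_j^\sharp$ and $F_j^\sharp$ of bounded complexity, starting with $E_0^\sharp=B_0$.

Suppose $E_j^\sharp\supset E_j$ has been defined. The function $T1_{E_j^\sharp}$ is $\delta^{-d}$ times the fiber volume of a set of bounded complexity, and it is at least $\frac12 4^{-j}\alpha$ on $F_{j+1}$. So Lemma 2.1 gives a set $F_{j+1}^\sharp$ with

$$F_{j+1}\subset F_{j+1}^\sharp\subset Q_0,\qquad T1_{E_j^\sharp}\gtrapprox\alpha\ \text{ on }F_{j+1}^\sharp. \tag{4.4}$$

By (4.2), $T^*1_{F_{j+1}^\sharp}(y)$ is within a factor $2^d$ of

$$\delta^{-d}\,\big|\{(x,\omega):x\in F_{j+1}^\sharp,\ \omega\in\Omega_{(y-x)/t(x)}\}\big| .$$

So Lemma 2.1 also gives a set $E_{j+1}^\sharp$ with

$$E_{j+1}\subset E_{j+1}^\sharp\subset B_0,\qquad T^*1_{F_{j+1}^\sharp}\gtrapprox\beta\ \text{ on }E_{j+1}^\sharp. \tag{4.5}$$

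We now apply Theorem 3.1 twice. First, (4.4) gives

$$|F_{j+1}^\sharp|\lessapprox\alpha^{-h}|E_j^\sharp|. \tag{4.6}$$

Second, we use (4.5) and integrate the distribution function of $T1_{E_{j+1}^\sharp}$:

$$\beta|E_{j+1}^\sharp|\lessapprox\int_{F_{j+1}^\sharp}T1_{E_{j+1}^\sharp}\lessapprox\delta^{3d}+\int_0^\infty\min\big(|F_{j+1}^\sharp|,\ a^{-h}|E_{j+1}^\sharp|\big)\,da .$$

The last integral is $\lesssim|E_{j+1}^\sharp|^{1/h}|F_{j+1}^\sharp|^{1-1/h}$. By (4.3) the left side is $\gtrsim\delta^{2d}$, so the term $\delta^{3d}$ can be absorbed. With $h'=h/(h-1)$, we obtain

$$\beta^{h'}|E_{j+1}^\sharp|\lessapprox|F_{j+1}^\sharp| .$$

Combined with (4.6), this reads

$$(\alpha^{h-1}\beta)^{h'}\,|E_{j+1}^\sharp|\lessapprox|E_j^\sharp| . \tag{4.7}$$

We multiply (4.7) over $0\le j<J$. Since $|E_0^\sharp|\lesssim1$ and $|E_J^\sharp|\gtrsim\delta^{2d}$, we get

$$(\alpha^{h-1}\beta)^{h'J}\lessapprox\delta^{-2d}.$$

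Taking $J>2d/\epsilon$ gives (4.1). $\square$

## 5. Proofs of Theorems 1.1 and 1.2

From now on constants may also depend on $\gamma$, $\psi$, $\epsilon$ and the Lebesgue exponents.

Fix a smooth $\phi\ge0$ supported in the unit ball, with integral one and positive on $\{|x|\le\frac12\}$. Write $\phi_s(x)=s^{-d}\phi(x/s)$. For a measure $\lambda$, let $\lambda^\delta=\lambda*\delta^{-d}1_{\{|w|\le\delta\}}$, and define

$$A_t^\delta f(x)=\int f(x+tv)\,d\sigma^\delta(v).$$

Let $\sigma_0$ be the image under $\Gamma$ of Lebesgue measure on $\{|u|\le2\}$.

**Lemma 5.1.** For each $\epsilon>0$ there is a $D'$ such that for all small $\delta$ there are $O(\delta^{-\epsilon})$ measures $\mu_Q$, each $(D',\delta)$-admissible, with

$$\sigma^\delta\le\sum_Q\mu_Q,\qquad\mu_Q\lesssim\sigma^{3\delta}+\delta\,\sigma_0^{3\delta}. \tag{5.1}$$

**Proof.** Cover $\operatorname{supp}\psi$ by $O(\delta^{-\epsilon})$ cubes $Q$ of side $\delta^{\epsilon/(d-1)}$. On each $Q$ there are Taylor polynomials $\Gamma_Q$ and $\psi_Q$, of degree depending only on $\epsilon$ and $d$, that are within $\delta$ of $\Gamma$ and $\psi$. Define $\mu_Q$ as in Definition 2.1a), with

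$$\Omega_v=\{(u,s):u\in Q,\ \ 0\le s\le\psi_Q(u)+\delta,\ \ |v-\Gamma_Q(u)|\le2\delta\}.$$

Then (5.1) holds. For Definition 2.1b) we take $\nu=C(\sigma+\delta\sigma_0)*\phi_{6\delta}$. Its Fourier transform has the required decay because of (1.1) and the bound $\delta|\hat\phi(6\delta\xi)|\lesssim(1+|\xi|)^{-1}$. $\square$

**Lemma 5.2.** Let $t:\mathbf R^d\to[1,2]$ be semialgebraic of complexity at most $D$, or smooth with bounded derivatives of all orders. For $p>h$, $\epsilon>0$ and small $\delta$,

$$\|A^\delta_{t(x)}f(x)\|_{L^p(dx)}\lesssim\delta^{-\epsilon}\|f\|_p .$$

**Proof.** The semialgebraic case follows from Lemma 5.1 and Theorem 4.1.

In the smooth case it suffices to take $x$ in a unit cube, which we divide into $O(\delta^{-\epsilon})$ equal subcubes $R$. On each $R$, the function $t$ is within $\delta$ of a Taylor polynomial of bounded degree. Truncating this polynomial to take values in $[1,2]$ gives a semialgebraic $t_R$ of bounded complexity. For $x\in R$ we have

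$$A^\delta_{t(x)}|f|(x)\lesssim A^{C\delta}_{t_R(x)}|f|(x).$$

We apply the semialgebraic case and sum over $R$. Since $\epsilon$ is arbitrary, the lemma follows. $\square$

To remove the loss of $\delta^{-\epsilon}$ we use Theorem 1.3 of [O], which states the following. Suppose some derivative of $\gamma$ of order $m\ge2$ is nonvanishing on the unit ball, and let $\chi\in C_c^\infty(\frac12,4)$. Then for $q\ge\max(4m-4,6)$ and $b<2/q$, the map $f\mapsto\chi(t)A_tf(x)$ is bounded from $L^q(\mathbf R^d)$ to the Sobolev space $L^q_b(\mathbf R^{d+1})$.

This applies to our $\gamma$ after a partition of unity. Indeed, if a derivative of order $m$ is nonzero at $u_0$, we can patch $\gamma$ outside a small ball about $u_0$ to its Taylor polynomial of degree $m$, so that this derivative vanishes nowhere.

Let $P_k$ be a smooth Littlewood–Paley projection to $|\xi|\sim2^k$. We take $b>1/q$ and use Sobolev embedding in $t$. This shows that for each sufficiently large $q$ there is a $c>0$ with

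$$\Big\|\sup_{1\le t\le2}|A_tP_kf|\Big\|_q\lesssim2^{-ck}\|f\|_q\qquad(k\ge0). \tag{5.2}$$

As usual, we prove maximal inequalities for Schwartz functions, and they extend to Borel functions by positivity and approximation.

**Proof of Theorem 1.1.** Fix $h<p_1<p<q$ with $q$ as in (5.2). First let $t$ be as in Lemma 5.2. Let $k\ge0$, and let $\delta$ be a small fixed multiple of $2^{-k}$.

The kernel of $P_k$ is bounded in absolute value by $\sum_mc_m\delta^{-d}1_{B_m}$, where the $B_m$ are balls of radius $\delta$ and $\sum_mc_m\lesssim1$. So for $1\le\tau\le2$ we have

$$|A_\tau P_kf|\lesssim\sum_mc_m\,A_\tau^\delta|f_m|,$$

where the $f_m$ are translates of $f$. Hence by Lemma 5.2, the linear operator $f\mapsto A_{t(x)}P_kf(x)$ has norm $\lesssim2^{\epsilon k}$ on $L^{p_1}$ for every $\epsilon>0$. Interpolating with (5.2) gives a $c'>0$ such that

$$\|A_{t(x)}P_kf(x)\|_{L^p(dx)}\lesssim2^{-c'k}\|f\|_p . \tag{5.3}$$

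We now prove slightly more than the theorem. For $0<\theta\le1$ let $g_j=f*\phi_{\theta2^j}$, and for $\theta=0$ let $g_j=f$. We claim that, uniformly in $\theta$,

$$\Big\|\sup_j|A_{t_j(x)}g_j(x)|\Big\|_{L^p(dx)}\lesssim\|f\|_p . \tag{5.4}$$

Write

$$g_j=P_{\le-j}\,g_j+\sum_{k\ge1}P_{k-j}\,g_j.$$

The contribution of the first term is bounded pointwise by a multiple of the Hardy–Littlewood maximal function of $f$.

For the other terms we rescale (5.3), noting that rescaling does not change complexity. Let $\tilde P_k$ be slightly wider projections with $P_k\tilde P_k=P_k$. Since $p\ge2$,

$$\sum_j\|A_{t_j(x)}P_{k-j}\,g_j\|_p^p\lesssim2^{-c'kp}\sum_j\|\tilde P_{k-j}f\|_p^p\lesssim2^{-c'kp}\|f\|_p^p .$$

Taking $p$th roots and summing in $k$ gives (5.4). The case $\theta=0$ is the inequality of Theorem 1.1.

For the last statement of the theorem, let $t_j(x)=t(x)$ where $2^j\le t(x)<2^{j+1}$, and let $t_j(x)=2^j$ elsewhere. $\square$

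**Proof of Theorem 1.2.** We first show that for each $p_1>h$ and each set $E$ of complexity at most $D$,

$$|\{M1_E>\alpha\}|\lesssim\alpha^{-p_1}|E| . \tag{5.5}$$

Since $M1_E\lesssim1$, it is enough to consider small $\alpha$.

Define

$$R_\delta f=\sup_j\ \sup_{2^j\le t<2^{j+1}}|A_t(f-f*\phi_{\delta2^j})| .$$

For $k\in\mathbf Z$ we have

$$\|P_{k-j}(f-f*\phi_{\delta2^j})\|_q\lesssim\min(1,2^k\delta)\,\|\tilde P_{k-j}f\|_q .$$

We use (5.2) for $k\ge0$ and the Hardy–Littlewood maximal theorem for $k<0$. Summing in $j$ as in the previous proof gives, for some $c_2>0$,

$$\|R_\delta f\|_q\lesssim\sum_{k\in\mathbf Z}\min(1,2^k\delta)\min(1,2^{-ck})\,\|f\|_q\lesssim\delta^{c_2}\|f\|_q .$$

Let $N=\max(2,1/c_2)$ and $\delta=\alpha^N$. Then $|\{R_\delta1_E>\alpha/2\}|\lesssim|E|$.

At every other point $x$ with $M1_E(x)>\alpha$, there is a $t>0$ with $A_t^\delta1_E(x)\gtrsim\alpha$. Fix $0<\epsilon<\frac14$. By Lemma 5.1, for some $Q$ we then have

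$$\int1_E(x+tv)\,d\mu_Q(v)\gtrsim\alpha\delta^\epsilon. \tag{5.6}$$

By Lemma 2.1, the pairs $(x,t)$ satisfying (5.6) lie in a set $W_Q\subset\mathbf R^d\times(0,\infty)$ of bounded complexity on which the integral in (5.6) is $\gtrsim\alpha\delta^{2\epsilon}$. Let $F_Q$ be the projection of $W_Q$ to $\mathbf R^d$. Choose a function $t(x)$ on $F_Q$, of bounded complexity, with $(x,t(x))\in W_Q$.

The measure $\delta\sigma_0^{3\delta}$ in (5.1) has mass $O(\delta)$, which is much smaller than $\alpha\delta^{2\epsilon}$. So if $x\in F_Q$ and $2^j\le t(x)<2^{j+1}$, then

$$\alpha\delta^{2\epsilon}\lesssim A^{3\delta}_{t(x)}1_E(x)\lesssim A_{t(x)}\big(1_E*\phi_{12\delta2^j}\big)(x).$$

We apply (5.4) with an exponent $p_0\in(h,p_1)$ and sum over $Q$. This gives

$$\sum_Q|F_Q|\lesssim\delta^{-\epsilon}(\alpha\delta^{2\epsilon})^{-p_0}|E|=\alpha^{-p_0-N\epsilon(1+2p_0)}|E| .$$

Since $N$ does not depend on $\epsilon$, taking $\epsilon$ small proves (5.5).

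Now let $f\in L^p$ have complexity at most $D$. The sets $E_m=\{2^m<|f|\le2^{m+1}\}$ have uniformly bounded complexity. Choose $p_1>h$ and $\kappa>0$ with $p_1(1+\kappa)<p$.

For a suitable small constant $c_3$, the part of $f$ supported on the $E_m$ with $2^m<c_3a$ contributes at most $a/2$ to $Mf$. So if $Mf(x)>a$, there is an $m$ with $2^m\ge c_3a$ and $M1_{E_m}(x)\gtrsim(a2^{-m})^{1+\kappa}$. By (5.5),

$$|\{Mf>a\}|\lesssim\sum_{2^m\ge c_3a}(2^m/a)^{p_1(1+\kappa)}|E_m| .$$

Multiplying by $a^{p-1}$ and integrating in $a$ gives

$$\|Mf\|_p^p\lesssim\sum_m2^{mp}|E_m|\lesssim\|f\|_p^p. \qquad\square$$

**Example 1.** Let $\gamma(u)=1+u_1^m$ with $m\ge3$, and suppose $\psi(0)>0$. By van der Corput's lemma, (1.1) holds with $\rho=1/m$.

Take $t(x)=-x_d$ on $-2\le x_d\le-1$. The last coordinate of $x+t(x)\Gamma(u)$ is then $t(x)u_1^m$. If $E=\{|y|\le10,\ |y_d|\le\eta\}$, we get $A_{t(x)}1_E(x)\gtrsim\eta^{1/m}$ on a set of measure $\gtrsim1$, while $\|1_E\|_p\sim\eta^{1/p}$.

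So both theorems fail for $p<1/\rho$, even when $t$ is piecewise linear and $E$ is a truncated slab.

**Example 2.** Let $t(x)$ be constant on each cube of a grid of side $\delta$, with arbitrary values in $[1,2]$. Such functions describe the full maximal operator at frequency $1/\delta$.

Here the map $x\mapsto x+t(x)v$ can have multiplicity comparable to $1/\delta$, so the proof of (3.5) does not apply. The sets of section 4 also lose their bounded complexity. These are the two places where our argument stops short of the full conjecture.
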